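\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\SSS}{\mathbb S}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathsf L}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\p}{\partial}

\begin{document}

\title{Elliptic current algebra and degeneracy of the eight-vertex model at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
At rational values of the crossing parameter, the transfer matrix of the eight-vertex model has exponentially degenerate eigenvalues. We find the symmetry algebra behind this degeneracy for all roots of unity and any even number of sites. It is the algebra of $sl_2$-valued currents associated with the classical elliptic $r$-matrix on an isogenous curve. The currents are derivatives of transfer matrices whose auxiliary space carries a cyclic representation of the Sklyanin algebra. Their commutation relations follow from two elementary intertwining operators. For generic inhomogeneities and elliptic modulus we prove that the symmetry explains the degeneracy completely: each multiplet is irreducible, and is a tensor product of two-dimensional evaluation representations located at zeros of a fused eigenvalue.
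\end{abstract}

\section{Introduction}

The Boltzmann weights of the eight-vertex model \cite{B72} form the matrix
\begin{equation}\label{R}
R(u)=\frac{[\eta]}{2}\sum_{a=0}^3\frac{\theta_{a+1}(2u+\eta)}{\theta_{a+1}(\eta)}\,\sigma_a\otimes\sigma_a,
\qquad [x]=\theta_1(2x),
\end{equation}
where $\theta_a(x)=\theta_a(x|\tau)$ are the Jacobi functions, $\sigma_0=1$ and $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. The transfer matrices
\begin{equation}\label{t}
t(\lambda)=\tr_0\,R_{0N}(\lambda-\nu_N)\cdots R_{01}(\lambda-\nu_1)
\end{equation}
are commuting operators in $\HH=(\CC^2)^{\otimes N}$. When all $\nu_j$ vanish, $t(0)^{-1}t'(0)$ is the Hamiltonian of the $XYZ$ chain. Put $\Gamma=\frac12(\ZZ+\tau\ZZ)$. One speaks of a root of unity if $\eta\notin\Gamma$ is a rational multiple of an element of $\Gamma$. After a modular transformation this means
\begin{equation}\label{root}
\eta=\frac{m}{2n},\qquad n\ge2,\quad \gcd(m,n)=1 .
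\end{equation}
We assume (\ref{root}), and that $N$ is even, throughout.

At these points Baxter's eigenvectors \cite{B73} depend on free parameters, and the spectrum is highly degenerate. For the six-vertex model the degeneracy was explained by Deguchi, Fabricius and McCoy \cite{DFM}, who found an action of the $sl_2$ loop algebra. Its representations are described by Drinfeld polynomials \cite{FM01,D07}. For the eight-vertex model, Deguchi \cite{D02} constructed exponentially many degenerate vectors. Fabricius and McCoy \cite{FM03,FM04,FM06} observed multiplicities equal to powers of $2$, singled out an elliptic analog of the Drinfeld polynomial, and computed an operator that adds exact strings to Bethe vectors. Related functional equations are studied in \cite{B02,Roan}, and a recent approach to the spectrum is \cite{Qsys}. These works leave open the question of what replaces the loop algebra in the elliptic case. As far as we know, a non-abelian symmetry has been identified only at the free fermion point $n=2$ (see \cite{Fag}).

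Here we answer this question. Set
\[
\vartheta_a(x)=\theta_a(nx|n\tau),\qquad \Gamma'=\Gamma+\ZZ\eta=\tfrac1{2n}\ZZ+\tfrac\tau2\ZZ ,
\]
and for $s=\sum_{a=1}^3s_a\sigma_a\in sl_2$ put
\begin{equation}\label{B}
B(s;v)=\sum_{a=1}^3s_a\varphi_a(v)\sigma_a,\qquad
\varphi_a(v)=\frac{2\vartheta_1'(0)\,\vartheta_{a+1}(2v)}{\vartheta_{a+1}(0)\,\vartheta_1(2v)}=\frac1v+O(v).
\end{equation}
The functions $B(s;u-\lambda)$ of $u$ and their derivatives span the Lie algebra of meromorphic maps $f:\CC\to sl_2$ such that $f(u+\frac1{2n})=\sigma_1f(u)\sigma_1$ and $f(u+\frac\tau2)=\sigma_3f(u)\sigma_3$. This algebra is familiar from the elliptic Gaudin model \cite{ST}.

To an eigenvalue $\Lambda(\lambda)$ of $t(\lambda)$ there corresponds an eigenvalue $\Lambda_n(\lambda)$ of the fused transfer matrix with $n$-dimensional auxiliary space. It is computed from $\Lambda$ by the recursion (\ref{fusion}) below. Let $\HH^\circ$ be the sum of the generalized eigenspaces with $\Lambda_n\not\equiv0$. Let $\HH_{\pm\Lambda}$ be the sum of the eigenspaces for $\Lambda$ and $-\Lambda$, the second of which may be zero. We suppose that
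\begin{equation}\label{nu}
\nu_j-\nu_k\notin\pm\eta+\Gamma\quad\text{for all }j,k,
\end{equation}
which includes the homogeneous chain. Our results are the following.

\medskip\noindent
{\bf (A)} {\it There are operators $J(s;\lambda)$ in $\HH^\circ$, linear in $s\in sl_2$ and meromorphic in $\lambda$, such that
\begin{gather}
[J(s;\lambda),J(s';\lambda')]=J\bigl([s,B(s';\lambda-\lambda')];\lambda\bigr)+J\bigl([B(s;\lambda'-\lambda),s'];\lambda'\bigr),\label{JJ}\\
t(\lambda')\,J(s;\lambda)=J(\sigma_1^ms\,\sigma_1^m;\lambda)\,t(\lambda').\label{tJ}
\end{gather}}
Equation (\ref{JJ}) is the relation satisfied by the functions $B(s;u-\lambda)$ themselves. By (\ref{tJ}), the currents commute with all products $t(\lambda')t(\lambda'')$ and with the Hamiltonian. For even $m$ they commute with $t$ itself.

\medskip\noindent
{\bf (B)} {\it Let $\Lambda_n\not\equiv0$. Choose simple zeros $w_1,\dots,w_r$ of $\Lambda_n$, one in each class modulo $\Gamma'$ that contains a simple zero. Then $\HH_{\pm\Lambda}\cong(\CC^2)^{\otimes r}\otimes\mathcal M$ and
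\begin{equation}\label{eval}
J(s;\lambda)=\sum_{i=1}^rB(s;w_i-\lambda)^{(i)}+J_{\mathcal M}(s;\lambda),
\end{equation}
where the $i$-th term acts in the $i$-th factor $\CC^2$ and $J_{\mathcal M}$ acts in $\mathcal M$. The last term vanishes unless some class modulo $\Gamma'$ consists entirely of multiple zeros of $\Lambda_n$.}

\medskip\noindent
{\bf (C)} {\it For $(\tau,\nu_1,\dots,\nu_N)$ outside a proper analytic subset, $\HH^\circ=\HH$ and $t(\lambda)$ is diagonalizable. Moreover, for every eigenvalue $r$ is even, $\dim\mathcal M=1$ and $J_{\mathcal M}=0$. Thus $\HH_{\pm\Lambda}$ is irreducible, of dimension exactly $2^r$.}

\medskip
For the homogeneous chain we obtain (A) and (B), hence divisibility of the multiplicities by $2^r$. We do not prove that it lies outside the exceptional set in (C).

The main tool is taken from Zabrodin's paper \cite{Z}. There the elliptic $L$-operator is written as a product of two intertwining vectors, each depending on its own parameter. The $R$-operator is then assembled from two kinds of $W$-operators which permute these parameters (see also \cite{DKK}). In \cite{Z} the parameter $\eta$ is generic. At a root of unity the same $W$-operators act on periodic combs and change their Bloch multipliers. We show that this change is the refactorization of a product of two classical Lax matrices on $\CC/\Gamma'$. Its infinitesimal form is (\ref{JJ}).

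Several ingredients have predecessors. Intertwiners of cyclic representations go back to \cite{BS} and, for the Sklyanin algebra, to \cite{HY}. The idea that cyclic transfer matrices of the six-vertex model generate a non-commutative symmetry, governed by products of $2\times2$ matrices, is due to Korepanov \cite{Kor}; see also \cite{Korff}. Derivatives of such transfer matrices serve as conserved charges of the $XXZ$ chain in \cite{ZMP}, and their non-commutativity is studied in \cite{Miao}.

Section 2 collects what we need about the Sklyanin algebra. Cyclic transfer matrices are introduced in Section 3, and their exchange relations are derived in Section 4. Statements (A), (B) and (C) are proved in Sections 5, 6 and 7 respectively. Section 8 contains some comments. Formulas for theta functions are listed in Appendix A, and two local identities are verified in Appendix B.

\section{The $L$-operator and fused transfer matrices}

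As in \cite{Z}, write $\bar\theta_a(x)=\theta_a(x|\frac\tau2)$ and
\begin{equation}\label{vec}
\langle x|=(\bar\theta_4(x),\bar\theta_3(x)),\quad
|x\rangle^\perp=\binom{\bar\theta_3(x)}{-\bar\theta_4(x)},\quad
\langle x|y\rangle^\perp=2\theta_1(x+y)\theta_1(x-y).
\end{equation}
The $L$-operator is the following matrix of difference operators in $z$:
\begin{equation}\label{L}
\LL(\alpha,\beta)=\frac1{2[z]}\sum_{\varepsilon=\pm1}\varepsilon\,|z-\varepsilon\alpha\rangle^\perp e^{\varepsilon\eta\p_z}\langle z+\varepsilon\beta| .
\end{equation}
Put $e_0=1$, $e_1=\sigma_1$, $e_2=i\sigma_2$, $e_3=\sigma_3$ and $\alpha-\beta=(2\ell+1)\eta$. By (\ref{A1}),
\begin{equation}\label{L2}
\LL(\alpha,\beta)=\sum_{a=0}^3\theta_{a+1}(\alpha+\beta+\eta)\,
\frac{\theta_{a+1}(2z-2\ell\eta)e^{\eta\p_z}-\theta_{a+1}(-2z-2\ell\eta)e^{-\eta\p_z}}{2[z]}\,e_a .
\end{equation}
This is Sklyanin's $L$-operator of spin $\ell$ \cite{Skl}. It satisfies
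\begin{gather}
R_{12}(u)\,\LL_1(\alpha+u,\beta+u)\,\LL_2(\alpha,\beta)=\LL_2(\alpha,\beta)\,\LL_1(\alpha+u,\beta+u)\,R_{12}(u),\label{RLL}\\
\LL(\alpha,\beta)\LL(-\beta,-\alpha)=-[\alpha][\beta],\qquad
\LL_2(\alpha,\beta)\LL_1(\alpha-\eta,\beta-\eta)P^-_{12}=[\alpha][\beta]P^-_{12},\label{qdet}
\end{gather}
where $P^-$ is the antisymmetrizer. Since a shift by $\frac12$ interchanges $\bar\theta_3$ and $\bar\theta_4$, we also have
\begin{equation}\label{half}
\LL(\alpha+\tfrac12,\beta)=-\sigma_1\LL(\alpha,\beta).
\end{equation}

Let $\LL_j=\LL(\alpha-\nu_j,\beta-\nu_j)$ act as a matrix at the $j$-th site, and put
\[
\mathbf T(\alpha,\beta)=\LL_N\cdots\LL_1,\qquad \phi(\lambda)=\prod_{j=1}^N[\lambda-\nu_j].
\]
If $\alpha-\beta=d\eta$ with $d$ a positive integer, the entries of $\LL$ preserve the space $\Theta_d$ of even theta functions of order $2d-2$. This space has dimension $d$, and its elements have period $1$. On $\Theta_1$ one has $\LL=[\alpha]$, and on $\Theta_2$ one has $\LL(u+\eta,u-\eta)=R(u)$. The fused transfer matrices
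\[
t_d(\lambda)=\tr_{\Theta_d}\mathbf T(\lambda+d\eta,\lambda)
\]
obey the standard fusion relation (see, e.g., \cite{FM04}). In our normalization it reads
\begin{equation}\label{fusion}
t(\lambda+d\eta)\,t_d(\lambda)=\phi(\lambda+d\eta)\,t_{d+1}(\lambda)+\phi(\lambda+(d+1)\eta)\,t_{d-1}(\lambda),
\end{equation}
with $t_0=0$ and $t_1(\lambda)=\phi(\lambda+\eta)$. So the eigenvalue $\Lambda_d$ of $t_d$ is an entire function determined by $\Lambda$, and replacing $\Lambda$ by $-\Lambda$ multiplies it by $(-1)^{d-1}$. The case $d=2$ gives
\begin{equation}\label{inv}
t(\nu_j)\,t(\nu_j-\eta)=\phi(\nu_j+\eta)\,\phi(\nu_j-\eta).
\end{equation}
In particular, under the assumption (\ref{nu}) the operator $t_*=t(\nu_1)$ is invertible.

\section{Periodic combs}

For generic $z\in\CC$ and $\mu\in\CC^*$, let $U(z,\mu)$ be the space of functions on the comb $z+\eta\ZZ$ such that
\[
f(x+2n\eta)=\mu f(x).
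\]
Since $2n\eta=m$ is an integer, the entries of $\LL$ act in this space. It is the sum of two $n$-dimensional subspaces $U_0$ and $U_1$, supported on $z+2\eta\ZZ$ and on $z+\eta+2\eta\ZZ$. The $L$-operator interchanges them, so $\mathbf T$ preserves each of them. For $p=(\alpha,\beta;z,\mu)$ we define
\begin{equation}\label{TS}
\TT(p)=\tr_{U_0}\mathbf T(\alpha,\beta),\qquad \SSS(p)=\TT(p)\,t_* .
\end{equation}
These operators in $\HH$ are entire in $\alpha,\beta$, meromorphic in $z$ and Laurent polynomial in $\mu$. The trace over $U_1$ is $\TT(p^+)$, where $p^+=(\alpha,\beta;z+\eta,\mu)$.

Let $T_0$ be the product of $R$-matrices in (\ref{t}), and let $\LL_0=\LL(\alpha-\lambda,\beta-\lambda)$ act as a matrix in its auxiliary space. Equation (\ref{RLL}) gives $T_0\mathbf T\LL_0=\LL_0\mathbf TT_0$. For generic $\lambda$ the operator $\LL_0$ is invertible by (\ref{qdet}), and it interchanges $\CC^2\otimes U_0$ and $\CC^2\otimes U_1$. Taking traces, we get
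\begin{equation}\label{tT}
t(\lambda)\,\TT(p)=\TT(p^+)\,t(\lambda).
\end{equation}
As $\TT(p^{++})=\TT(p)$, every $\SSS(p)$ commutes with the products $t(\lambda)t(\lambda')$. Hence it preserves $\HH^\circ$ and each space $\HH_{\pm\Lambda}$.

For generic $z$, restriction to the $n$ points $z+2j\eta$, $0\le j<n$, identifies $\Theta_n$ with $U_0\subset U(z,1)$. Together with (\ref{half}) and $n\eta=m/2$, this shows that
\begin{equation}\label{S0}
\SSS_0(\lambda):=\SSS(\lambda,\lambda;z,1)=(\sigma_1^{\otimes N})^m\,t_n(\lambda)\,t_*
\end{equation}
does not depend on $z$. The operators $\SSS_0(\lambda)$ commute with each other and with $t$, and for generic $\lambda$ they are invertible on $\HH^\circ$.

With the same point $p$ we associate a classical Lax matrix. In (\ref{L}) replace $\alpha,\beta$ by $\alpha-u,\beta-u$, the shifts $e^{\pm\eta\p_z}$ by the numbers $\mu^{\pm1/2}$, and each theta function by its rescaled version, with $x\to nx$ and $\tau\to n\tau$. The result, defined up to sign, is
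\begin{equation}\label{Lcl}
\mathcal L(p;u)=\sum_{a=0}^3\vartheta_{a+1}(\alpha+\beta-2u)\,
\frac{\vartheta_{a+1}(2z-\alpha+\beta)\mu^{1/2}-\vartheta_{a+1}(-2z-\alpha+\beta)\mu^{-1/2}}{2\vartheta_1(2z)}\,e_a .
\end{equation}
Note that $\mathcal L(\lambda,\lambda;z,1;u)=\vartheta_1(2\lambda-2u)$ is a scalar.

We write $p\sim\tilde p$ if $\SSS(p)=\SSS(\tilde p)$ and $\mathcal L(p)=\pm\mathcal L(\tilde p)$. Similarly, $p\cdot p'\sim\tilde p\cdot\tilde p'$ means that both
\[
\SSS(p)\SSS(p')=\SSS(\tilde p)\SSS(\tilde p')\quad\text{and}\quad
\mathcal L(p)\mathcal L(p')=\pm\mathcal L(\tilde p)\mathcal L(\tilde p').
\]

\section{Intertwining operators at roots of unity}

Both $W$-operators of \cite{Z} are made of solutions to the equation
\begin{equation}\label{g}
g_\gamma(x+2\eta)=\frac{\theta_1(x+\eta-\gamma)}{\theta_1(x+\eta+\gamma)}\,g_\gamma(x).
\end{equation}
We need a solution only along a generic progression with step $2\eta$, where it is defined by recursion. Put
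\[
G_\gamma(x)=\frac{\vartheta_1(x-\gamma)}{\vartheta_1(x+\gamma)},\qquad M_\gamma(z,\zeta)=G_\gamma(z+\zeta)\,G_\gamma(z-\zeta).
\]
The function $G_\gamma$ has period $2\eta$, and $G_\gamma(-x)=G_{-\gamma}(x)=1/G_\gamma(x)$. By (\ref{A3}),
\begin{equation}\label{gper}
g_\gamma(x+2n\eta)=G_\gamma(x+\eta)\,g_\gamma(x).
\end{equation}

The first $W$-operator is multiplication by $w(x,y)=g_\gamma(x+y)g_\gamma(x-y)$. If $\LL^x$ and $\LL^y$ act in the variables $x$ and $y$, then
\begin{equation}\label{W1}
w^{-1}\,\LL^x(\alpha,\beta)\,\LL^y(\alpha',\beta')\,w=\LL^x(\alpha,\alpha')\,\LL^y(\beta,\beta'),\qquad\gamma=\beta-\alpha'
\end{equation}
(see Appendix B). Since $\gamma$ is the same at all sites, this relation extends to $\mathbf T^x\mathbf T^y$. We apply it on the lattice $(x,y)=(z+i\eta,\,\zeta+\eta+j\eta)$ with $i\equiv j \pmod 2$. The extra shift of $\zeta$ is the one we need, because (\ref{tT}) gives
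\[
\SSS(p)\SSS(p')=\TT(p)\,\TT(p'^+)\,t_*^2 .
\]
By (\ref{gper}), on this lattice $w$ has the multipliers $M_\gamma(z,\zeta)$ in $x$ and $M_\gamma(\zeta,z)$ in $y$. So $w$ is an isomorphism between two tensor products of spaces of periodic combs. Taking traces, we obtain the operator part of the relation
\begin{equation}\label{I}
(\alpha,\beta;z,\mu)\cdot(\alpha',\beta';\zeta,\mu')\sim
\bigl(\alpha,\alpha';z,\mu M_{\alpha'-\beta}(z,\zeta)\bigr)\cdot\bigl(\beta,\beta';\zeta,\mu'M_{\alpha'-\beta}(\zeta,z)\bigr).
\end{equation}
The part concerning $\mathcal L$ is checked in Appendix B.

The second $W$-operator interchanges $\alpha$ and $\beta$. Now put $\gamma=\alpha-\beta$ and
\begin{equation}\label{K}
(Kf)(x)=\sum_y\,[y]\,k(x,y)f(y),\qquad k(x,y)=g_{\gamma+\eta}(y+x)\,g_{\gamma+\eta}(y-x).
\end{equation}
Here $x=z+i\eta$ and $y=\zeta+j\eta$, and $j$ runs over the residues modulo $2n$ of the same parity as $i$. We have $G_{\gamma+\eta}(x+\eta)=(-1)^mG_\gamma(x)$, so the kernel has the multipliers $M_\gamma(z,\zeta)$ in $x$ and $M_\gamma(\zeta,z)$ in $y$. Therefore $K$ is a well-defined map
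\[
K:\ U(\zeta,M_{-\gamma}(\zeta,z))\longrightarrow U(z,M_\gamma(z,\zeta)).
\]
The local identity (\ref{loc}) of Appendix B shows that $K\LL(\alpha,\beta)=\LL(\beta,\alpha)K$.

At $\gamma=0$ one can take $k(x,y)=1/\theta_1(y+x)\theta_1(y-x)$. Up to factors depending on one variable, this is the Cauchy kernel $1/(\wp(x)-\wp(y))$. Hence $K$ is invertible for generic $\gamma,z,\zeta$, and the two traces coincide. In the notation
\[
p(\alpha,\beta;z|\zeta)=\bigl(\alpha,\beta;z,M_{\beta-\alpha}(z,\zeta)\bigr)
\]
we arrive at
\begin{equation}\label{II}
p(\alpha,\beta;z|\zeta)\sim p(\beta,\alpha;\zeta|z).
\end{equation}
The classical part is again in Appendix B. Being identities between meromorphic functions, (\ref{I}) and (\ref{II}) hold wherever both sides are defined.

\section{The currents}

In this section all operators are restricted to $\HH^\circ$. Consider points close to $(\lambda,\lambda;z,1)$, namely $p=(\lambda+\delta,\lambda-\delta;z,e^{2\epsilon})$. Up to second order terms in $\epsilon,\delta$, formula (\ref{Lcl}) gives
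\begin{equation}\label{exp}
\frac{\mathcal L(p;u)}{\vartheta_1(2\lambda-2u)}=1+B\bigl(\epsilon\,b(z)+\delta\,c(z);u-\lambda\bigr)+\dots,
\end{equation}
where
\[
b(z)=-\sum_{a=1}^3\frac{\vartheta_{a+1}(0)\,\vartheta_{a+1}(2z)}{2\vartheta_1'(0)\,\vartheta_1(2z)}\,e_a,\qquad
c(z)=-\frac{\p_z\bigl(\vartheta_1(2z)\,b(z)\bigr)}{\vartheta_1(2z)} .
\]
By (\ref{A1}), the matrix $b(z)$ is nilpotent. The plane $\Pi_z$ spanned by $b(z)$ and $c(z)$ is thus the tangent plane to the nilpotent cone of $sl_2$ at $b(z)$. Define a linear map $j_z$ on $\Pi_z$ by the parallel expansion
\[
\SSS(p)\,\SSS_0(\lambda)^{-1}=1+j_z\bigl(\epsilon\,b(z)+\delta\,c(z)\bigr)+\dots
\]

These maps glue to a linear map on $sl_2$. Indeed, differentiate (\ref{II}) with $\alpha=\lambda+\delta$, $\beta=\lambda-\delta$ at $\delta=0$. Its classical part says that both sides have the same tangent vector $s(z,\zeta)$. This vector is nonzero, so it spans the line $\Pi_z\cap\Pi_\zeta$. The operator part says that $j_z$ and $j_\zeta$ agree on this line. Fix two generic planes, and let $J(\,\cdot\,;\lambda)$ be the linear map on $sl_2$ that extends the corresponding two maps. No three tangent planes of the cone share a line, so any other $\Pi_z$ is spanned by its intersections with the two fixed planes. Hence $J$ extends $j_z$ for generic $z$:
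\begin{equation}\label{J}
\SSS(p)\,\SSS_0(\lambda)^{-1}=1+J\bigl(\epsilon\,b(z)+\delta\,c(z);\lambda\bigr)+\dots
\end{equation}
By construction, $J(s;\lambda)\SSS_0(\lambda)$ is entire in $\lambda$. The matrices $b(z)$ span $sl_2$, and $b(z+\eta)=\sigma_1^mb(z)\sigma_1^m$. Therefore (\ref{tT}) implies (\ref{tJ}).

To find the commutators, take generic $\lambda,\lambda',z,\zeta$, abbreviate $M=M_{\lambda'-\lambda}$, and let $\epsilon,\epsilon'$ be small. The function $M$ is not constant in its second argument. So the equations
\[
M(z,\tilde\zeta)=e^{2\epsilon}M(z,\zeta),\qquad M(\zeta,\tilde z)=e^{2\epsilon'}M(\zeta,z)
\]
have unique holomorphic solutions $\tilde\zeta(\epsilon)$ and $\tilde z(\epsilon')$ close to $\zeta$ and $z$. Apply (\ref{I}), then (\ref{II}) to both factors, and then (\ref{I}) once more. These are the four $W$-operators which make up the $R$-operator in \cite{Z}. We get
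\begin{equation}\label{four}
\begin{split}
(\lambda,\lambda;z,e^{2\epsilon})\cdot(\lambda',\lambda';\zeta,e^{2\epsilon'})
&\sim p(\lambda,\lambda';z|\tilde\zeta)\cdot p(\lambda,\lambda';\zeta|\tilde z)\\
&\sim p(\lambda',\lambda;\tilde\zeta|z)\cdot p(\lambda',\lambda;\tilde z|\zeta)\\
&\sim(\lambda',\lambda';\tilde\zeta,e^{2\tilde\epsilon'})\cdot(\lambda,\lambda;\tilde z,e^{2\tilde\epsilon}),
\end{split}
\end{equation}
where
\[
e^{2\tilde\epsilon}=\frac{M(\tilde z,\tilde\zeta)}{M(\tilde z,\zeta)},\qquad
e^{2\tilde\epsilon'}=\frac{M(\tilde\zeta,\tilde z)}{M(\tilde\zeta,z)} .
\]
If $\epsilon'=0$, then $\tilde z=z$, $\tilde\epsilon=\epsilon$ and $\tilde\epsilon'=0$, and symmetrically for $\epsilon=0$. This has two consequences. First, $\SSS_0(\lambda')$ commutes with $\SSS(\lambda,\lambda;z,\mu)$, and hence with all the currents. Second,
\[
\tilde\epsilon\,b(\tilde z)=\epsilon\,b(z)+\epsilon\epsilon'x+\dots,\qquad
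\tilde\epsilon'\,b(\tilde\zeta)=\epsilon'\,b(\zeta)+\epsilon\epsilon'x'+\dots
\]
with some $x,x'\in sl_2$, where the dots are of order at least three. Moreover, $\tilde\epsilon^{\,2}$ is divisible by $\epsilon^2$ and $\tilde\epsilon'^{\,2}$ by $\epsilon'^{\,2}$.

Now divide the operator part of (\ref{four}) by $\SSS_0(\lambda)\SSS_0(\lambda')$ and take the coefficient of $\epsilon\epsilon'$. The second order terms omitted in (\ref{J}) do not contribute. With $s=b(z)$ and $s'=b(\zeta)$ we find
\[
[J(s;\lambda),J(s';\lambda')]=J(x;\lambda)+J(x';\lambda').
\]
The classical part holds with the plus sign, as is seen at $\epsilon=\epsilon'=0$. It gives in the same way
\[
[B(s;u-\lambda),B(s';u-\lambda')]=B(x;u-\lambda)+B(x';u-\lambda').
\]
The residues at $u=\lambda$ and $u=\lambda'$ show that $x=[s,B(s';\lambda-\lambda')]$ and $x'=[B(s;\lambda'-\lambda),s']$. This is (\ref{JJ}) for $s=b(z)$, $s'=b(\zeta)$, and by bilinearity for all $s,s'$. Statement (A) is proved.

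\section{Structure of the multiplets}

For generic $\lambda$, the left-hand side of (\ref{JJ}) is regular at $\lambda'=\lambda+\frac1{2n}$ and at $\lambda'=\lambda+\frac\tau2$. The poles of the two terms on the right must therefore cancel. Since commutators span $sl_2$, this means that
\begin{equation}\label{Jper}
J(s;\lambda+\tfrac1{2n})=J(\sigma_1s\sigma_1;\lambda),\qquad J(s;\lambda+\tfrac\tau2)=J(\sigma_3s\sigma_3;\lambda).
\end{equation}

Fix an eigenvalue with $\Lambda_n\not\equiv0$ and restrict all operators to $\HH_{\pm\Lambda}$. By (\ref{S0}), there $\SSS_0(\lambda)=\Lambda_n(\lambda)C$, where $C$ is an invertible operator that is independent of $\lambda$ and commutes with the currents. So $\Lambda_n(\lambda)J(s;\lambda)$ is entire. At a simple zero $w$ of $\Lambda_n$ put
\[
\rho_w(s)=\lim_{\lambda\to w}(w-\lambda)J(s;\lambda).
\]
Taking the residue of (\ref{JJ}) at $\lambda'=w$, we obtain
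\begin{equation}\label{res}
[J(s;\lambda),\rho_w(s')]=\rho_w\bigl([B(s;w-\lambda),s']\bigr).
\end{equation}
A second residue shows that $\rho_w$ is a representation of $sl_2$. It also shows that $\rho_w$ and $\rho_{w'}$ commute if $w-w'\notin\Gamma'$.

Its spin is determined by a special case of (\ref{I}):
\begin{equation}\label{unit}
p(\alpha,\beta;z|\zeta)\cdot p(\alpha,\beta;\zeta|z)\sim(\alpha,\alpha;z,1)\cdot(\beta,\beta;\zeta,1).
\end{equation}
Put $\alpha=\lambda+\delta$, $\beta=\lambda-\delta$ and $s=s(z,\zeta)$. The operator part of (\ref{unit}) takes the form
\[
(\SSS_0+\delta X_1+\delta^2X_2+\dots)(\SSS_0+\delta Y_1+\delta^2Y_2+\dots)=\SSS_0(\lambda+\delta)\,\SSS_0(\lambda-\delta),
\]
where all coefficients are entire in $\lambda$ and $X_1=J(s;\lambda)\SSS_0(\lambda)$. The first order in $\delta$ gives $Y_1=-X_1$. The second order, evaluated at $\lambda=w$, gives $X_1(w)^2=\SSS_0'(w)^2$. As $X_1(w)=-\rho_w(s)\SSS_0'(w)$, we conclude that $\rho_w(s)^2=1$. The same computation with the classical part of (\ref{unit}), at $\lambda=u$, gives $s^2=1$. The lines $\Pi_z\cap\Pi_\zeta$ fill a dense subset of $sl_2$. Therefore
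\begin{equation}\label{cliff}
\rho_w(s)^2=-\det s\qquad\text{for all }s\in sl_2 .
\end{equation}
In particular $\rho_w(\sigma_3)$ has only the eigenvalues $\pm1$, so $\rho_w$ is a direct sum of two-dimensional representations.

The commuting representations $\rho_{w_1},\dots,\rho_{w_r}$ now give a decomposition $\HH_{\pm\Lambda}\cong(\CC^2)^{\otimes r}\otimes\mathcal M$. By (\ref{res}), the difference
\[
J_{\mathcal M}(s;\lambda)=J(s;\lambda)-\sum_{i=1}^r\rho_{w_i}\bigl(B(s;w_i-\lambda)\bigr)
\]
commutes with all $\rho_{w_i}$, so it acts in $\mathcal M$. It satisfies (\ref{Jper}) and is regular on the classes $w_i+\Gamma'$. It is also regular on every class that contains a point where $\Lambda_n\ne0$. If there are no other classes, it is entire and bounded, hence constant, and then zero by (\ref{Jper}). This proves (B).

We shall also need the fact that $J_{\mathcal M}=0$ if $\dim\mathcal M=1$. The operators $J_{\mathcal M}$ satisfy (\ref{JJ}), and in this case they are scalars. Let $\{a,b,c\}=\{1,2,3\}$ and $j(\lambda)=J_{\mathcal M}(\sigma_c;\lambda)$. Then (\ref{JJ}) gives $\varphi_b(\lambda-\lambda')j(\lambda)=\varphi_a(\lambda-\lambda')j(\lambda')$, and the same with $a$ and $b$ interchanged. Since $\varphi_a^2-\varphi_b^2$ is a nonzero constant, $j=0$.

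\section{Completeness of the symmetry}

It remains to bound the multiplicities from above. We now let $\tau$ and $\nu$ vary freely. Let $\Sigma_N$ be the set of triples $x=(\tau,\nu,\Lambda)$ such that $\Lambda$ is an eigenvalue of $t$. The function $\Lambda$ lies in a finite-dimensional space of theta functions that depends holomorphically on $(\tau,\nu)$. So $\Sigma_N$ is an analytic set, and each of its finitely many irreducible components is a finite branched covering of the parameter space.

Let $k(x)$ be the sum of the algebraic multiplicities of $\Lambda$ and $-\Lambda$. If $\Lambda_n\not\equiv0$, let $r(x)$ be the number $r$ defined in (B). Call the point $x$ {\it good} if
\[
\Lambda_n\not\equiv0,\qquad r(x)\text{ is even},\qquad k(x)\le2^{r(x)} .
\]
Under a small displacement of $x$ the number $k$ cannot increase, and $r$ cannot decrease, because simple zeros persist. On a component both numbers are constant outside a proper analytic subset. Suppose that a component contains a good point $x$, and let $y$ be a generic point of it. Then (B) applies to $y$, and
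\[
2^{r(y)}\le\dim\HH_{\pm\Lambda}(y)\le k(y)\le k(x)\le2^{r(x)}\le2^{r(y)} .
\]
Equality holds throughout. Hence $y$ is good, its generalized eigenspaces are eigenspaces, and $\dim\mathcal M=1$. So (C) follows once we show that {\it every component contains a good point}. We do this by induction on $N$. For $N=0$ one has $\Lambda=2$, $\Lambda_n=n$, $k=1$ and $r=0$.

Two symmetries of $\Sigma_N$ preserve $k$ and $r$. The first is the permutation of the $\nu_j$, which for generic $\nu$ conjugates $t$ by $R$-matrices. The second is the translation of one $\nu_j$ by an element of $\Gamma$. By (\ref{L2}), it conjugates $t$ and $t_n$ by a Pauli matrix and multiplies them by nowhere vanishing functions of $\lambda$. Fix a component, and let $\mathcal C$ be the union of all its translates. It suffices to find a good point in $\mathcal C$.

Consider first the hyperplane $\nu_1=\nu_2+\eta$. Let $t'$ be the transfer matrix of the sites $3,\dots,N$. We take a generic point of the hyperplane, where all eigenvalues of $t'$ are good and both $t'(\nu_2)$ and $t_n'(\nu_2)$ are invertible. By (\ref{qdet}), the subspace $\HH'=P^-_{12}\HH$ is invariant, and on it
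\[
t(\lambda)=[\lambda-\nu_2+\eta][\lambda-\nu_2-\eta]\,t'(\lambda),\qquad t_n(\lambda)=(-1)^m[\lambda-\nu_2]^2\,t_n'(\lambda).
\]
The operator $t(\nu_2)=[\eta]R_{21}(-\eta)R_{2N}\cdots R_{23}$ has its image in $\HH'$ and is invertible on $\HH'$. Hence $\HH=\HH'\oplus\ker t(\nu_2)$, and there are two possibilities for an eigenvalue.
\begin{itemize}
\item[(i)] $\Lambda(\nu_2)\ne0$. Then the generalized eigenspaces for $\pm\Lambda$ lie in $\HH'$. The numbers $k$ and $r$ are those of the shorter chain, so the point is good.
\item[(ii)] $\Lambda(\nu_2)=0$. Near the point, the restriction of $t(\nu_2)$ to the spectral subspace of its small eigenvalues vanishes on the hyperplane. Hence $\Lambda(\nu_2)=O(\nu_1-\nu_2-\eta)$ on all branches through the point.
\end{itemize}
The same alternative holds on each hyperplane $\nu_l=\nu_j+\eta$. If $\mathcal C$ contains a point of type (i), we are done. Suppose that it does not.

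Consider on $\mathcal C$ the functions $\chi_j=\Lambda(\nu_j)/\phi(\nu_j+\eta)$. They are eigenvalues of the commuting operators
\begin{equation}\label{that}
\hat t_j=\hat R_{j,j-1}\cdots\hat R_{j1}\,\hat R_{jN}\cdots\hat R_{j,j+1},\qquad
\hat R_{jl}=\frac{R_{jl}(\nu_j-\nu_l)}{[\nu_j-\nu_l+\eta]} .
\end{equation}
The Yang--Baxter equation and unitarity give the well-known identity $\hat t_1\cdots\hat t_N=1$. Put $q=e^{2\pi i\eta}$, so that $|q|=1$ and $q^2$ has order $n$. By (\ref{A4}), the translation $\nu_l\to\nu_l+\frac12$ does not change the $\chi_j$, while $\nu_l\to\nu_l+\frac\tau2$ acts as
\begin{equation}\label{chi}
\chi_l\to q^{N-1}\chi_l,\qquad \chi_j\to q^{-1}\chi_j\quad(j\ne l).
\end{equation}
By (ii), $\chi_j$ is locally bounded near generic points of all its possible polar hyperplanes. The elementary symmetric functions of its values on the sheets of $\mathcal C$ are therefore holomorphic outside a set of codimension two, hence everywhere. By (\ref{chi}) they are bounded in $\nu$, so they do not depend on $\nu$.

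Setting $\nu_j=\nu_l$, we see that on each component all $\chi_j$ have a common value $\chi$. It satisfies $\chi^N=1$, so it does not depend on $\tau$ either. The translated components have the same property, and (\ref{chi}) then forces $q^N=1$. As $N$ is even, this means that $2n$ divides $N$. Consequently $\phi(\lambda)$, $\phi(\lambda+\eta)$ and $\Lambda(\lambda)$ are theta functions of order $N$ for the lattice $\Gamma$ with the same multipliers. Comparing their values at the $2N$ points $\nu_j$, $\nu_j-\eta$ by means of (\ref{inv}), we get
\begin{equation}\label{ferro}
\Lambda(\lambda)=\chi\,\phi(\lambda+\eta)+\chi^{-1}\phi(\lambda).
\end{equation}

Now let $\tau\to i\infty$, and after that $\operatorname{Im}(\nu_{j+1}-\nu_j)\to+\infty$ for all $j$. By (\ref{A5}), the operators $\hat t_j$ become diagonal in the basis of eigenvectors of the matrices $\sigma_1$. Label this basis by sequences of signs $\varepsilon_1,\dots,\varepsilon_N$, and let $a_j^\pm$ be the number of signs $\pm$ among the first $j$ terms. The limiting eigenvalue of $\hat t_j$ is
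\[
q^{\,2a_j^\mp-a_N^\mp}\qquad\text{if }\varepsilon_j=\pm .
\]
So $\chi$ is a power of $q$, and by (\ref{chi}) we may pass to the component of $\mathcal C$ with $\chi=1$. On it, the generic value of $k$ is at most the number of sequences whose $N$ limiting eigenvalues are all equal to $1$ or all equal to $-1$.

Take such a sequence. The condition for $j=1$, together with $q^N=1$, shows that $q^{a_N^+}$ and $q^{a_N^-}$ both equal this common sign. Hence $n$ divides $a_N^\pm$, and $n$ divides $a_j^\mp$ whenever $\varepsilon_j=\pm$. It follows that the length of every maximal run of equal signs is divisible by $n$. Thus $k\le2^{N/n}$ at generic points.

Finally, for $\chi=1$ the recursion (\ref{fusion}) gives
\[
\Lambda_n(\lambda)=\sum_{j=1}^n\phi(\lambda+j\eta).
\]
Fix $\sum\nu_j$. Up to a constant factor, $\phi$ is then an arbitrary nonzero element of the $N$-dimensional space of theta functions with the given multipliers. The sum above maps this space onto its $\eta$-periodic part, which consists of the theta functions of order $N/n\ge2$ for the lattice $\Gamma'$. A generic element of that part has $N/n$ simple zeros modulo $\Gamma'$. Hence $r=N/n$ at generic points. This number is even, so these points are good. The induction is complete, and (C) is proved.

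\section{Concluding remarks}

In the situation of (C), the residues of the currents generate all endomorphisms of each multiplet, so the model has no further hidden symmetry. By (\ref{tJ}) and Schur's lemma, $t(\lambda)$ acts on a multiplet as $\pm\Lambda(\lambda)(\sigma_1^m)^{\otimes r}$. For even $m$ there is one eigenvalue, of multiplicity $2^r$. For odd $m$ and $r>0$ there are two opposite eigenvalues, each of multiplicity $2^{r-1}$. The eigenvalues (\ref{ferro}) do occur when $2n$ divides $N$: they belong to Baxter's vectors without Bethe roots \cite{B73}. Adding singlets as in Section 7, one sees that every even $r$ between $0$ and $N/n$ is realized.

The points $w_i$ can be expressed through Bethe roots. If $Q$ solves Baxter's equation $\Lambda(\lambda)Q(\lambda)=\phi(\lambda+\eta)Q(\lambda-\eta)+\phi(\lambda)Q(\lambda+\eta)$, then (\ref{fusion}) gives
\[
\Lambda_n(\lambda)=Q(\lambda)\,Q(\lambda+n\eta)\sum_{j=1}^n\frac{\phi(\lambda+j\eta)}{Q(\lambda+(j-1)\eta)\,Q(\lambda+j\eta)} .
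\]
The sum is the function that appears in \cite{FM03,FM04}. Formula (\ref{eval}) confirms its interpretation as an elliptic Drinfeld polynomial. Our proofs use neither the Bethe ansatz nor the existence of a $Q$-operator.

At special parameters, including the homogeneous point, several generic multiplets may merge. The total algebraic multiplicity is then the sum of their dimensions. We have not determined when this happens, nor when $\Lambda_n$ vanishes identically. Chains of odd length are also left aside.

\section*{Appendix A}
\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}

The theta functions are normalized as in \cite{Z}. They have the quasi-periods $1$ and $\tau$, and $\theta_1$ is odd while the others are even. The addition formulas for $\bar\theta_3,\bar\theta_4$ can be combined into
\begin{equation}\label{A1}
|x\rangle^\perp\langle y|=\sum_{a=0}^3\theta_{a+1}(y+x)\,\theta_{a+1}(y-x)\,e_a .
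\end{equation}
For $x=y$ this matrix is nilpotent. Since $m$ and $n$ are coprime, comparison of zeros and multipliers gives
\begin{equation}\label{A3}
\prod_{j=0}^{n-1}\theta_1(x+2j\eta)=\mathrm{const}\cdot\vartheta_1(x).
\end{equation}
The $R$-matrix satisfies $R(0)=[\eta]P$, where $P$ is the permutation, as well as $R(-\eta)=-2[\eta]P^-$ and $R(u)R(-u)=[\eta+u][\eta-u]$. For $\hat R(u)=R(u)/[u+\eta]$ one has
\begin{equation}\label{A4}
\hat R(u+\tfrac12)=\sigma_1\hat R(u)\sigma_1,\qquad \hat R(u+\tfrac\tau2)=q\,\sigma_3\hat R(u)\sigma_3,
\end{equation}
where the Pauli matrices act in either one of the two spaces. As $\tau\to i\infty$, in the eigenbasis of $\sigma_1$ the matrix $\hat R(u)$ tends to the six-vertex matrix with the weights
\begin{equation}\label{A5}
a=1,\qquad b=\frac{\sin2\pi u}{\sin2\pi(u+\eta)},\qquad c=\frac{\sin2\pi\eta}{\sin2\pi(u+\eta)} .
\end{equation}
Here $b\to q^{\pm1}$ and $c\to0$ as $\operatorname{Im}u\to\pm\infty$.

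\section*{Appendix B}
\renewcommand{\theequation}{B\arabic{equation}}
\setcounter{equation}{0}

For completeness we verify the two intertwining relations of \cite{Z} in the local form used above, together with their classical counterparts.

\subsubsection*{The first $W$-operator}

By (\ref{vec}), the coefficient of $e^{\varepsilon\eta\p_x+\varepsilon'\eta\p_y}$ in $\LL^x(\alpha,\beta)\LL^y(\alpha',\beta')$ is
\[
\frac{\varepsilon\varepsilon'}{2[x][y]}\,
\theta_1\bigl(x+y+\varepsilon(\beta+\eta)-\varepsilon'\alpha'\bigr)\,
\theta_1\bigl(x-y+\varepsilon(\beta+\eta)+\varepsilon'\alpha'\bigr)\,
|x-\varepsilon\alpha\rangle^\perp\langle y+\varepsilon'(\beta'+\eta)| .
\]
Let $\gamma=\beta-\alpha'$ and $\varepsilon'=\pm\varepsilon$. Interchanging $\beta$ and $\alpha'$ multiplies this coefficient by
\[
\frac{\theta_1(x\pm y+\varepsilon\eta-\varepsilon\gamma)}{\theta_1(x\pm y+\varepsilon\eta+\varepsilon\gamma)}
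=\frac{w(x+\varepsilon\eta,\,y+\varepsilon'\eta)}{w(x,y)} .
\]
This proves (\ref{W1}).

For the classical matrices, repeat the computation with $\eta=0$, with $\vartheta$ in place of $\theta$, with $(x,y)=(z,\zeta)$, and with the two shift operators replaced by numbers $\xi$ and $\xi'$. The product does not change if, along with the interchange, $\xi\xi'$ is divided by $G_\gamma(z+\zeta)$ and $\xi/\xi'$ by $G_\gamma(z-\zeta)$. Then $\mu=\xi^2$ is divided by $M_\gamma(z,\zeta)$ and $\mu'=\xi'^2$ by $M_\gamma(\zeta,z)$, as stated in (\ref{I}).

\subsubsection*{The second $W$-operator}

After a shift of the summation variable in (\ref{K}), the relation $\LL(\beta,\alpha)K=K\LL(\alpha,\beta)$ follows from
\begin{multline}\label{loc}
\frac1{[x]}\sum_{\varepsilon=\pm1}\varepsilon\,|x-\varepsilon\beta\rangle^\perp\langle x+\varepsilon(\alpha+\eta)|\;k(x+\varepsilon\eta,y)\\
=\frac1{[y]}\sum_{\varepsilon'=\pm1}\varepsilon'\,|y-\varepsilon'(\alpha+\eta)\rangle^\perp\langle y+\varepsilon'\beta|\;k(x,y-\varepsilon'\eta).
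\end{multline}
For generic $\beta$ the covectors $\langle x\pm\beta|$ form a basis, and so do the vectors $|y\pm\beta\rangle^\perp$. Multiply (\ref{loc}) by $\langle x+\varepsilon\beta|$ on the left and by $|y-\varepsilon'\beta\rangle^\perp$ on the right. One term survives on each side. After cancellation of common factors, with $\gamma=\alpha-\beta$ and $\varepsilon'=\pm\varepsilon$, we are left with
\begin{equation}\label{loc2}
\theta_1\bigl(x\pm y+\varepsilon(\gamma+\eta)\bigr)\,k(x+\varepsilon\eta,y)
=\theta_1\bigl(x\pm y-\varepsilon(\gamma+\eta)\bigr)\,k(x,y-\varepsilon'\eta).
\end{equation}
These four equations hold by (\ref{g}) and (\ref{K}).

For the classical matrices put $\eta=0$ and $(x,y)=(z,\zeta)$, and replace $\theta$ by $\vartheta$. Replace $k(x+\varepsilon\eta,y)$ by $\xi^{\varepsilon}$ and $k(x,y-\varepsilon'\eta)$ by $\xi'^{\,\varepsilon'}$. Then (\ref{loc}) turns into $\mathcal L(\beta,\alpha;z,\xi^2)=\mathcal L(\alpha,\beta;\zeta,\xi'^2)$, and (\ref{loc2}) turns into
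\[
\xi/\xi'=G_\gamma(z+\zeta),\qquad \xi\xi'=G_\gamma(z-\zeta).
\]
Hence $\xi^2=M_\gamma(z,\zeta)$ and $\xi'^2=M_{-\gamma}(\zeta,z)$, which is the classical part of (\ref{II}).

\end{document}
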